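\documentclass[notitlepage,11pt]{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\la}{\lambda}
\newcommand{\dn}{\Delta_0}
\newcommand{\nn}{\mathbb{N}_0}
\newcommand{\half}{\tfrac{1}{2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{stand}{Standing Assumption}

\begin{document}
\title[Category $\calo$ over the deformed symplectic oscillator algebra]
{Category $\calo$ over the deformed symplectic\\ oscillator algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khare proved that the deformed symplectic oscillator algebra $H_f$ of rank
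one has a PBW basis, and that for $1+f \neq 0$ its category $\calo$ is
abelian, of finite length, self-dual, and a direct sum of highest weight
categories. We give a short, self-contained proof of this theorem and of the
general theorem on triangular decompositions behind it.

The main step is a closed formula for the Tikaradze--Khare central element of
$H_f$. Its centrality is checked modulo the lowering operator $F$, where it
becomes a difference equation in one variable.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $k$ be any field of characteristic zero. The algebra $H_f$ is obtained
from $\mf{U}(\mf{sl}_2)$ by adjoining the standard representation
$kX \oplus kY$, subject to $[Y,X] = 1+f(\Delta)$, where $\Delta$ is the
Casimir element and $f$ is a polynomial. The main theorem of \cite{Kh1} has
two halves. The first says that, for an algebra with a triangular
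decomposition, the PBW property and the finiteness of certain sets of weights
$S(\la)$ make $\calo$ a self-dual abelian category of finite length, which is
a direct sum of highest weight categories. The second says that $H_f$
satisfies these hypotheses when $1+f \neq 0$. We prove both halves, using no
result of \cite{Kh1} or of its sequels.\medskip

Part 1 contains the general theory (Theorems \ref{Tlength}--\ref{Thwc}). Its
ingredients are classical, cf.\ \cite{BGG,RW,GGOR}, and the framework is
developed further in \cite{Kh2}. The saving comes from the order of the
argument. One filtration, read off from a basis of $M/N_-M$, gives finite
length, Verma flags and BGG reciprocity. It also shows that each truncated
indecomposable projective lies in a single block, and the block decomposition
follows from this. We therefore need neither Ext groups nor a criterion for
the existence of projectives.\medskip

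Part 2 treats $H_f$. The PBW theorem was proved in \cite{Kh1} by constructing
generic Verma modules. Shorter proofs use Koszul deformation theory
\cite{EGG}, or follow Gan's suggestion to use the Diamond Lemma, cf.\
\cite{Be,GGK,Kh3}. Ours is the Diamond Lemma argument for a single relation
with no overlaps, which takes a few lines to write out from scratch.

The harder point is the finiteness of the sets $S(r)$. In \cite{Kh1} it comes
from a case-by-case study of the submodules of Verma modules. The simplest
route we know in the literature is the central element found by Tikaradze
\cite{T} and Tikaradze--Khare \cite{TK}. (The center is also accessible
through finite $W$-algebras \cite{LT}.) They start from an explicit
$\mf{sl}_2$-invariant and show that it can be corrected by a polynomial in
$\Delta$. To do so they compute every commutator $[\Delta^n,X]$ by two coupled
recursions, solve a linear system, and show that an obstruction vanishes.

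Our main contribution is to remove that computation. We observe that an
$\mf{sl}_2$-invariant $C$ is central as soon as $[C,Y] \in FH_f$. Modulo
$FH_f$, the Casimir element is just a polynomial in $H$. What remains is three
commutators and one difference equation, whose solution gives both the central
element and its eigenvalues on Verma modules. The invariant, and the device of
cancelling a root vector, are taken from \cite{TK}, where the latter is used
to describe centralizers. The calculation modulo $F$ is modelled on
\cite{Mi,Sm}; see Remark \ref{Rsmith}.

The finer results of \cite{Kh1}, on submodule lattices and on
finite-dimensional modules, are not needed and are not reproved here.

\section*{\bf Part 1 : General theory}

We keep the hypotheses of \cite[Part 1]{Kh1}. As in that paper, only the
highest weight property depends on the PBW property. The few general facts we
need about modules of finite length are proved in the appendix.

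\section{Verma modules and duality}\label{Ssetup}

\noindent{\bf Setup :}
Let $A$ be a unital $k$-algebra with subalgebras $B_-, B_0, B_+$ such that:
\begin{enumerate}
\item $A = B_- B_0 B_+$.
\item $B_0 = \Sym \mf{h}$ for a finite-dimensional space $\mf{h}$. We fix a
basis $\Sigma$ of $\mf{h}^*$, and write $\mu \leq \la$ if
$\la - \mu \in \nn\Sigma$, where $\nn = \{0,1,2,\dots\}$.
\item Under $\ad \mf{h}$ we have
$A = \bigoplus_{\mu \in \mathbb{Z}\Sigma} A_\mu$ and
$B_+ = \bigoplus_{\mu \geq 0} (B_+)_\mu$. Each $(B_+)_\mu$ is
finite-dimensional, and $(B_+)_0 = k$.
\item There is an anti-involution $i$ of $A$ that fixes $B_0$ pointwise and
exchanges $B_+$ and $B_-$. (It then sends $A_\mu$ to $A_{-\mu}$.)
\end{enumerate}

Put $N_\pm = \bigoplus_{\mu \neq 0} (B_\pm)_\mu$, and let $B$ be the
subalgebra $B_0B_+ = B_+B_0$. The \emph{PBW property} is the bijectivity of
the multiplication map $B_- \otimes B_0 \otimes B_+ \to A$. When it holds,
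\begin{equation}\label{Eind}
A \otimes_B W \cong B_- \otimes_k W \qquad \text{for every $B$-module $W$.}
\end{equation}

\noindent{\bf Definitions :}
\begin{enumerate}
\item A \emph{weight module} is a module $M = \bigoplus_\mu M_\mu$ on which
$\mf{h}$ acts diagonalizably, with finite-dimensional weight spaces. The
category $\calo$ consists of the finitely generated weight $A$-modules on
which $B_+$ acts locally finitely.
\item A \emph{truncation} is a finite union $\Gamma$ of sets of the form
$\{\mu : \mu \leq \la\}$. Only finitely many elements of $\Gamma$ lie above
any given weight. The category $\calc$ consists of the weight $A$-modules
whose weights lie in some truncation. It is closed under subquotients and
finite direct sums.
\item The \emph{dual} of $M \in \calc$ is $M^\vee = \bigoplus_\mu (M_\mu)^*$,
with $(a\phi)(m) = \phi(i(a)m)$. Duality is an exact contravariant functor on
$\calc$. It preserves the dimensions of weight spaces, and
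$M^{\vee\vee} = M$.
\item A \emph{maximal vector} is a nonzero weight vector killed by $N_+$. The
\emph{Verma module} is
$Z(\la) = A \big/ \big(AN_+ + \sum_{h \in \mf{h}} A(h - \la(h))\big)$. Thus
$\Hom_A(Z(\la),M) = \{m \in M_\la : N_+m = 0\}$.
\end{enumerate}

\begin{stand}
In Part 1, no $Z(\la)$ is zero. (This is automatic under the PBW property,
since then $Z(\la) \cong B_-$ by \eqref{Eind}.)
\end{stand}

The module $Z(\la) = B_- \cdot \bar 1$ has weights $\leq \la$, and is
generated by its one-dimensional $\la$-weight space. So it has a unique simple
quotient $V(\la)$, and $\End_A V(\la) = k$.

\begin{lemma}\label{Lbasic}\hfill
\begin{enumerate}
\item The objects of $\calo$ are the finitely generated objects of $\calc$.
For such an object $M$, the space $M/N_-M$ is finite-dimensional.
\item Every nonzero $M \in \calc$ has a subquotient $V(\mu)$. The simple
objects of $\calc$ are the $V(\mu)$, and $V(\mu)^\vee \cong V(\mu)$.
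\end{enumerate}
\end{lemma}

\begin{proof}\hfill
\begin{enumerate}
\item If $M \in \calo$, finitely many weight vectors generate $M$, and they
generate a finite-dimensional $B$-submodule $W$. Then $M = B_-W$, so
$M \in \calc$ and $W$ maps onto $M/N_-M$. Conversely, $B_+$ acts locally
finitely on any object of $\calc$, since only finitely many of its weights lie
above a given one.
\item A nonzero vector of maximal weight $\mu$ generates a quotient of
$Z(\mu)$, which maps onto $V(\mu)$. The module $V(\mu)^\vee$ is simple with
highest weight $\mu$. \qedhere
\end{enumerate}
\end{proof}

\section{One filtration, and finite length}

\begin{prop}\label{Pfilt}
Let $M \in \calo$. There are submodules
$0 = M^0 \subset M^1 \subset \dots \subset M^n = M$ and weights
$\mu_1, \dots, \mu_n$ of $M$ with the following properties.
\begin{enumerate}
\item $M^j/M^{j-1}$ is a quotient of $Z(\mu_j)$, and $\mu_l > \mu_j$ implies
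$l<j$.
\item Each $\mu \in \mf{h}^*$ occurs exactly $\dim \Hom_A(M,Z(\mu)^\vee)$
times among the $\mu_j$.
\item Suppose the PBW property holds, and $M$ is a direct summand of
$A \otimes_B W$ for a finite-dimensional weight $B$-module $W$. Then
$M^j/M^{j-1} \cong Z(\mu_j)$ for all $j$.
\end{enumerate}
\end{prop}

\begin{proof}
Lift a basis of $M/N_-M$ to weight vectors $m_1, \dots, m_n$, of weights
$\mu_1, \dots, \mu_n$. Number them so that $\mu_l > \mu_j$ implies $l<j$, and
put $M^j = \sum_{l \leq j} B_-m_l$.
\begin{enumerate}
\item The space $M_\mu$ is spanned by the $m_l$ of weight $\mu$ and the spaces
$(N_-)_{\mu-\nu}M_\nu$ with $\nu > \mu$. By induction on the number of weights
of $M$ above $\mu$, we get
\[ M_\mu \subset \sum_{\mu_l \geq \mu} B_-m_l . \]
Hence $M^n = M$ and $N_+m_j \subset M^{j-1}$. It follows that
$Bm_j \subset km_j + M^{j-1}$, so $Am_j = B_-Bm_j \subset M^j$. Thus $M^j$ is
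a submodule, and $M^j/M^{j-1}$ is generated by a vector of weight $\mu_j$
killed by $N_+$.

\item An element of $M^\vee$ is killed by $N_+$ if and only if it vanishes on
$N_-M$. Therefore
\[ \big((M/N_-M)_\mu\big)^* \cong \Hom_A(Z(\mu),M^\vee)
   \cong \Hom_A(M,Z(\mu)^\vee). \]

\item Write $Q = A \otimes_B W = M \oplus M'$, and choose vectors $m'_l$ for
$M'$ in the same way. Let $W'$ be the span of all the $m_l$ and $m'_l$. By
\eqref{Eind}, $W' \cong Q/N_-Q \cong W$ as $\mf{h}$-modules. So the surjection
$B_- \otimes W' \to Q$ is a weight-preserving map between spaces with the same
finite weight multiplicities, and is therefore bijective. Hence $M^j/M^{j-1}$
is free over $B_-$ on the image of $m_j$, and the map onto it from
$Z(\mu_j) = B_- \cdot \bar 1$ is injective. \qedhere
\end{enumerate}
\end{proof}

\noindent{\bf Definition :}
Consider the smallest equivalence relation on $\mf{h}^*$ for which
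$\la \sim \mu$ whenever $V(\mu)$ is a subquotient of $Z(\la)$. We write
$S(\la)$ for the class of $\la$.

\begin{stand}
In the rest of Part 1, every class $S(\la)$ is finite.
\end{stand}

\begin{theorem}\label{Tlength}
The objects of $\calo$ are exactly the objects of finite length in $\calc$.
In particular, $\calo$ is abelian and stable under duality.
\end{theorem}

\begin{proof}
By Lemma \ref{Lbasic}(2), every nonzero subquotient of $Z(\la)$ has a weight
in $S(\la)$. So the length of $Z(\la)$ is at most
$\sum_{\mu \in S(\la)} \dim Z(\la)_\mu < \infty$. By Proposition
\ref{Pfilt}(1), every object of $\calo$ has finite length. Conversely, a
module of finite length is finitely generated.
\end{proof}

\section{Projective modules and blocks}

\noindent{\bf Definitions :}
The \emph{block} $\calo(\la)$ consists of the $M \in \calo$ whose composition
factors are among the $V(\mu)$ with $\mu \in S(\la)$. For a truncation
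$\Gamma$, the category $\calo^\Gamma$ consists of the $M \in \calo$ whose
weights lie in $\Gamma$. Both are closed under subquotients, finite direct
sums and duality. The simple objects of $\calo^\Gamma$ are the $V(\mu)$ with
$\mu \in \Gamma$.

\begin{prop}\label{Pproj}
Let $\Gamma$ be a truncation and $\la \in \Gamma$.
\begin{enumerate}
\item $V(\la)$ has a projective cover $P^\Gamma(\la)$ in $\calo^\Gamma$. It is
a direct summand of $A \otimes_B W$ for a finite-dimensional weight $B$-module
$W$.
\item In the filtration of $P^\Gamma(\la)$ given by Proposition \ref{Pfilt},
each $\mu \in \Gamma$ occurs $[Z(\mu):V(\la)]$ times.
\item $P^\Gamma(\la) \in \calo(\la)$.
\end{enumerate}
\end{prop}

\begin{proof}\hfill
\begin{enumerate}
\item Let $W$ be the quotient of $B$ by the left ideal generated by all
$h - \la(h)$, and all $(B_+)_\nu$ with $\la+\nu \notin \Gamma$. It is spanned
by the images of the finitely many remaining $(B_+)_\nu$, and these have
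weights $\la+\nu \in \Gamma$. So $W$ is finite-dimensional, and
$Q = A \otimes_B W = B_-(1 \otimes W)$ lies in $\calo^\Gamma$. For
$M \in \calo^\Gamma$ we have
\[ \Hom_A(Q,M) = \Hom_B(W,M) = M_\la , \]
because $(B_+)_\nu M_\la = 0$ when $\la+\nu \notin \Gamma$. Hence $Q$ is
projective in $\calo^\Gamma$ and maps onto $V(\la)$. Some indecomposable
summand $P^\Gamma(\la)$ of $Q$ maps onto $V(\la)$, and it is a projective
cover by Lemma \ref{Lapp}(1).

\item Since $Z(\mu)^\vee \in \calo^\Gamma$, Lemma \ref{Lapp}(1) gives
\[ \dim \Hom_A(P^\Gamma(\la),Z(\mu)^\vee) = [Z(\mu)^\vee : V(\la)]
   = [Z(\mu):V(\la)]. \]
Now apply Proposition \ref{Pfilt}(2).

\item The weights $\mu_j$ of the filtration lie in $\Gamma$, so they lie in
$S(\la)$ by (2). Hence every $Z(\mu_j)$ is in $\calo(\la)$. \qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{Tblocks}\hfill
\begin{enumerate}
\item $\calo$ is the direct sum of its distinct blocks $\calo(\la)$.
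\item Each $V(\la)$ has a projective cover $P(\la)$ and an injective hull
$P(\la)^\vee$ in $\calo$, and both lie in $\calo(\la)$. The category $\calo$
and its blocks have enough projectives and injectives.
\item Each block is equivalent to the category of finite-dimensional right
modules over a finite-dimensional $k$-algebra.
\end{enumerate}
\end{theorem}

\begin{proof}\hfill
\begin{enumerate}
\item Any $M \in \calo$ lies in some $\calo^\Gamma$. By Lemma \ref{Lapp}(2),
it is a quotient of a finite direct sum of modules $P^\Gamma(\la)$. By
Proposition \ref{Pproj}(3), $M$ is thus a finite sum of submodules lying in
distinct blocks. Distinct blocks share no simple objects. So the sum is
direct, and there are no nonzero maps between distinct blocks.

\item Take $\Gamma = \bigcup_{\nu \in S(\la)} \{\mu : \mu \leq \nu\}$, so that
$\calo(\la) \subset \calo^\Gamma$, and put $P(\la) = P^\Gamma(\la)$. This is
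projective in $\calo(\la)$, hence in $\calo$ by (1). The rest follows from
Lemma \ref{Lapp}(2) and duality.

\item Hom spaces in $\calo$ are finite-dimensional, since each object is
generated by finitely many weight vectors. Apply Lemma \ref{Lapp}(3) to
$\bigoplus_{\mu \in S(\la)} P(\mu)$. \qedhere
\end{enumerate}
\end{proof}

\section{The highest weight structure}

For a block $\calo(\la)$, with its finite poset $(S(\la),\leq)$, the
finiteness conditions in the definition of a \emph{highest weight category}
\cite{CPS} hold automatically. The definition then asks for objects
$\nabla(\mu)$, $\mu \in S(\la)$, such that:
\begin{enumerate}
\item[(a)] $V(\mu)$ embeds in $\nabla(\mu)$, and each composition factor of
the cokernel is some $V(\nu)$ with $\nu < \mu$;
\item[(b)] the injective hull of $V(\mu)$ has a finite filtration whose first
term is $\nabla(\mu)$, and whose other subquotients are of the form
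$\nabla(\nu)$ with $\nu > \mu$.
\end{enumerate}

\begin{theorem}\label{Thwc}
Suppose that the PBW property holds.
\begin{enumerate}
\item (BGG reciprocity) $P(\la)$ has a filtration by Verma modules, in which
$Z(\mu)$ occurs $[Z(\mu):V(\la)]$ times. The top quotient is $Z(\la)$, and
the other subquotients are $Z(\mu)$ with $\mu > \la$.
\item Each block is a highest weight category, with
$\nabla(\mu) = Z(\mu)^\vee$.
\end{enumerate}
\end{theorem}

\begin{proof}
The truncation used to define $P(\la)$ contains $S(\la)$, and hence every
$\mu$ with $[Z(\mu):V(\la)] \neq 0$. So the first sentence of (1) follows from
Propositions \ref{Pfilt}(3) and \ref{Pproj}. The multiplicity
$[Z(\mu):V(\la)]$ is $1$ for $\mu = \la$, and is $0$ unless $\mu \geq \la$.
The ordering in Proposition \ref{Pfilt}(1) therefore puts $Z(\la)$ last. For
(2), dualize the surjection $Z(\mu) \to V(\mu)$ to get (a), and the filtration
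of $P(\mu)$ to get (b).
\end{proof}

\section*{\bf Part 2 : The algebra $H_f$}

We now verify the hypotheses of Part 1 for $H_f$. Two things need proof: the
PBW property, and the finiteness of the classes $S(r)$. No result of Part 1 is
used until Section \ref{Sfinal}.

\section{Relations and an anti-involution}\label{Srel}

Let $U = \mf{U}(\mf{sl}_2)$, where $[H,E] = 2E$, $[H,F] = -2F$ and
$[E,F] = H$. Let $R = k\langle X,Y \rangle \rtimes U$ be the smash product in
which
\[ [E,X] = [F,Y] = 0, \quad [E,Y] = [H,X] = X, \quad [F,X] = Y, \quad
   [H,Y] = -Y. \]
The words in $X,Y$ form a basis of $R$ as a right $U$-module. Fix
$f \in k[T]$, and put $\Delta = \frac14(EF+FE+H^2/2)$ and $\dn = 1+f(\Delta)$.
Then
\[ H_f = R / R\rho R, \qquad \text{where } \rho = XY - YX + \dn . \]
So $[Y,X] = \dn$ in $H_f$. The element $\rho$ commutes with $U$, because
$XY-YX$ and $\dn$ both do.

It is convenient to use the elements
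\[ K = H+1, \qquad \Omega = 8\Delta+1 = K^2 + 4FE . \]
Thus $\dn = p(\Omega)$, where $p(T) = 1+f((T-1)/8)$.

The assignment $X \leftrightarrow Y$, $E \leftrightarrow -F$, $H \mapsto H$
preserves the relations of $R$ when products are reversed, and it fixes
$\Omega$ and $\rho$. So it defines an anti-involution $i$ of $H_f$.

\section{The PBW theorem}

\begin{theorem}\label{Tpbw}
For every $f$, the monomials $F^aY^bH^cX^dE^e$ $(a,b,c,d,e \in \nn)$ form a
$k$-basis of $H_f$.
\end{theorem}

\begin{proof}
Let $s$ range over the words $Y^aX^b$, and $w$ over all words in $X,Y$.
Cutting at the first occurrence of $XY$, we see that every word is uniquely of
the form $s$ or $sXYw$. Order the words by length, and then lexicographically
with $Y<X$. Then $s\rho w$ equals $sXYw$ plus a right $U$-linear combination
of earlier words. Hence the elements $s$ and $s \rho w$ together form a right
$U$-basis of $R$, and
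\[ R = \Big( \bigoplus_s sU \Big) \oplus J, \qquad
   \text{where } J = \sum_s s\rho R . \]
Since $J$ is a right ideal and $\rho$ commutes with $U$,
\[ R\rho = \sum_s s\rho U + J\rho \subset J . \]
Therefore $J = R\rho R$, and the $Y^aX^b$ form a right $U$-basis of $H_f$.

Now filter $H_f$ by giving $X,Y$ degree $1$ and $U$ degree $0$. What we have
just shown means that the natural graded surjection
$\mf{U}(\mf{sl}_2 \ltimes k^2) = k[X,Y] \rtimes U \to \gr H_f$ is bijective.
By the classical PBW theorem for the Lie algebra $\mf{sl}_2 \ltimes k^2$, the
stated monomials form a homogeneous basis of $\gr H_f$. So they form a basis
of $H_f$.
\end{proof}

\section{A central element}

For $m \geq 1$, the polynomial $(T+\half)^{2m} - (T-\half)^{2m}$ is odd of
degree $2m-1$. These polynomials thus form a basis of the odd polynomials, so
there is a unique \emph{even} $g \in k[T]$ with $g(0) = 0$ and
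\begin{equation}\label{Ediff}
g(T+\half) - g(T-\half) = T\,p(T^2).
\end{equation}
If $p \neq 0$, then $\deg g = 2\deg p + 2$. As $g$ is even, we can define
$q \in k[T]$ by
\begin{equation}\label{Esum}
g(T+\half) + g(T-\half) = 2\,q(T^2).
\end{equation}

\noindent{\bf Definition :} In $H_f$, put
\[ D = KX + YE, \qquad C = YD - FX^2 - \half K\dn - q(\Omega). \]

The subspace $FUE$ is closed under products, and under multiplication by $K$
on either side. Since $\Omega = K^2+4FE$, it follows that
$\dn \in p(K^2) + FUE$ and $q(\Omega) \in q(K^2) + FUE$. Adding \eqref{Ediff}
and \eqref{Esum}, we obtain
\begin{equation}\label{EC}
C \in YD - FX^2 - g(K+\half) + FUE .
\end{equation}

\begin{lemma}\label{Lcomm}
In $H_f$ we have
\[ [D,Y] = -K\dn, \qquad [D,F] = -2FX, \qquad [X^2,F] = \dn - 2YX . \]
\end{lemma}

\begin{proof}
Using $YK = (K+1)Y$ and $YH = KY$, we compute
\begin{align*}
[D,Y] &= KXY - (K+1)YX + YX = K[X,Y] = -K\dn, \\
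[D,F] &= -2FX - KY + YH = -2FX, \\
[X^2,F] &= -XY - YX = \dn - 2YX . \qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{Tcenter}
The element $C$ is central in $H_f$. It acts on any maximal vector of
$H$-weight $r$ by the scalar $-g(r+\frac32)$.
\end{theorem}

\begin{proof}
The adjoint action of $\mf{sl}_2$ on $H_f$ is locally finite, because it is an
action by derivations that preserves the span of the five generators. By
$\mf{sl}_2$-theory, a vector of weight $m$ that is killed by $\ad F$ is
therefore zero if $m>0$, and is invariant if $m=0$.\medskip

\noindent{\bf (a)} \emph{$C$ commutes with $\mf{sl}_2$.} It has weight $0$.
Since $F$ commutes with $Y$ and $\Omega$, and $[K,F] = -2F$, Lemma \ref{Lcomm}
gives
\[ [C,F] = -2FYX - F(\dn - 2YX) + F\dn = 0 . \]

\noindent{\bf (b)} \emph{$[C,Y] \in FH_f$.} The right ideal $FH_f$ is stable
under left multiplication by $Y$ and by $K$, and hence under commutation with
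$Y$. We compute modulo $FH_f$, using \eqref{EC}, Lemma \ref{Lcomm}, and
$KY = Y(K-1)$:
\begin{align*}
[C,Y] &\equiv Y[D,Y] - [g(K+\half),Y] \\
&\equiv Y\big( -Kp(K^2) + g(K+\half) - g(K-\half) \big).
\end{align*}
This is zero by \eqref{Ediff}.\medskip

\noindent{\bf (c)} \emph{$[C,Y] = 0$.} By (b), $[C,Y] = Fu$ for some $u$,
which we may take to have weight $1$. As $F$ commutes with $C$ and $Y$, we
have $F[F,u] = 0$. Left multiplication by $F$ is injective by Theorem
\ref{Tpbw}, so $[F,u] = 0$. Since $u$ has positive weight, $u=0$.\medskip

Thus $C$ commutes with $E,F,H,Y$, and so also with $X = [E,Y]$. Finally, a
maximal vector of weight $r$ is killed by $E$, $X$ and $D$, and $K$ acts on it
by $r+1$. The eigenvalue can now be read off from \eqref{EC}.
\end{proof}

\begin{remark}\label{Rsmith}
Here is the origin of the formula. For any $H_f$-module $M$, the operators
$K,Y,D$ preserve $FM$, as in Mickelsson's step algebras \cite{Mi}. On $M/FM$
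they satisfy $[Y,D] = Kp(K^2)$, so they give an action of one of Smith's
algebras \cite{Sm}. By \eqref{EC}, $C$ induces Smith's Casimir element
$YD - g(K+\half)$. A difference equation also governs the Casimir element in
the $\mf{gl}_n$ analogue of $H_f$, cf.\ \cite{DT}.
\end{remark}

\section{Finiteness of the sets $S(r)$, and the main theorem}\label{Sfinal}

By Theorem \ref{Tpbw} and Section \ref{Srel}, the algebra $H_f$ satisfies the
Setup of Section \ref{Ssetup} and has the PBW property, with
\[ B_- = k[F,Y], \qquad B_0 = k[H], \qquad B_+ = k[X,E]. \]
Here weights are identified with their values on $H$, and $\Sigma = \{1\}$.

\begin{theorem}\label{Tmain}
Suppose $1+f \neq 0$.
\begin{enumerate}
\item For each $r \in k$, the class $S(r)$ has at most $2\deg(1+f)+2$
elements.
\item The category $\calo$ of $H_f$ is abelian, of finite length and
self-dual. It has enough projectives and injectives, and is the direct sum of
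its blocks $\calo(r)$.
\item Each block is a highest weight category satisfying BGG reciprocity, and
is equivalent to the category of finite-dimensional modules over a
finite-dimensional algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{Tcenter}, $C$ acts on $Z(r)$ and on all its subquotients by
$-g(r+\frac32)$. If $V(t)$ is such a subquotient, then
$g(t+\frac32) = g(r+\frac32)$. So the polynomial $g(T+\frac32)$, of degree
$2\deg(1+f)+2$, is constant on each class $S(r)$. This proves (1). Both
Standing Assumptions now hold, so (2) and (3) follow from Theorems
\ref{Tlength}, \ref{Tblocks} and \ref{Thwc}.
\end{proof}

\begin{remark}\hfill
\begin{enumerate}
\item The constants that control Verma modules in \cite{Kh1} are
\[ \alpha_{r,m} = \sum_{j=0}^{m-2} (r+1-j)\, p\big((r+1-j)^2\big). \]
By \eqref{Ediff} this sum telescopes:
$\alpha_{r,r-t+1} = g(r+\frac32) - g(t+\frac32)$. So we recover the condition
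$\alpha_{r,r-t+1} = 0$ of \cite{Kh1}, for every composition factor $V(t)$ of
$Z(r)$.
\item The hypothesis $1+f \neq 0$, which is also made in \cite{Kh1}, is
necessary. If $\dn = 0$, then every vector $Y^n \cdot \bar 1 \in Z(r)$ is
maximal, and $Z(r)$ has infinite length.
\end{enumerate}
\end{remark}

\appendix
\section{Projectives of finite length}

Let $\mathcal{A}$ be a full subcategory of $A$-modules of finite length,
closed under subquotients and finite direct sums. The following facts are
standard, cf.\ \cite[Chapter II]{Ba}.

\begin{lemma}\label{Lapp}\hfill
\begin{enumerate}
\item An indecomposable projective $P \in \mathcal{A}$ has a unique maximal
submodule, so it is the projective cover of a simple module $V$. If
$\End_A V = k$, then $\dim \Hom_A(P,M) = [M:V]$ for all $M \in \mathcal{A}$.
\item Suppose every simple object is a quotient of a member of a family of
projectives. Then every object is a quotient of a finite direct sum of members
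of the family.
\item Suppose Hom spaces are finite-dimensional, and every simple object is a
quotient of one projective $P$. Then $\Hom_A(P,-)$ is an equivalence from
$\mathcal{A}$ to the finite-dimensional right $\End_A(P)$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}\hfill
\begin{enumerate}
\item If $P = N+N'$, then by projectivity $\mathrm{id}_P = \phi + \phi'$,
where $\phi, \phi'$ have images in $N,N'$ respectively. The ring $\End_A(P)$
is local by Fitting's lemma, so $N = P$ or $N' = P$. This gives the first
claim. The formula follows for simple $M$, and both of its sides are additive
in short exact sequences.
\item Given $M \to V \to 0$ with $V$ simple, lift to $M$ a surjection onto $V$
from a member of the family. Then apply induction on length to the kernel.
\item The functor is exact, and it restricts to an equivalence from the
objects $P^{\oplus n}$ to the free modules of finite rank. On both sides,
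every object is the cokernel of a map between such objects; in $\mathcal{A}$
this follows from (2). So the functor is fully faithful and essentially
surjective. \qedhere
\end{enumerate}
\end{proof}

\end{document}
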